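\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{A short proof of the symmetrisation theorem for $n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{defin}{\bf Definition}[section]
\newtheorem{pro}{\bf Proposition}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{cor}{\bf Corollary}[theorem]
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent{\bf Proof.\ }}
\newcommand{\Q}{\hfill$\scriptstyle\clubsuit$\par\medskip}
\newcounter{remark}[section]
\newcommand{\Remark}{\par\medskip\noindent\stepcounter{remark}{\bf Remark \thesection.\theremark\ }}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\ph}{\mathbf{ph}}
\newcommand{\rh}{\mathbf{rh}}
\newcommand{\fm}{\mathbf{fm}}
\newcommand{\GJ}{\mathbf{GJ}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
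\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\maketitle

\begin{abstract}
Batanin proved that a space or a chain complex with an action of a contractible $n$-operad is an algebra over an operad weakly equivalent to the little $n$-disks operad. We give a short proof. An operad of trees and the little cubes operad are compared through the poset of $n$-ordinals, and the only geometric input is one straight line homotopy, used twice. The proof needs no compactified configuration spaces, no model structures on operads and no iterated monoidal categories. It also removes the cofibrancy and projectivity assumptions from the theorem.

In a separate section we give short proofs that the Getzler-Jones $n$-operad is contractible, that its unbased version is cofibrant, and that its symmetrisation is the Fulton-Macpherson operad.

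\medskip
2020 Math. Subj. Class. 18M75, 55P48
\end{abstract}

\tableofcontents

\section{Introduction}

The main result of \cite{Bat} is a homotopical form of the Eckmann-Hilton argument. It says that two operads of trees, $\ph^n$ and $\rh^n$, are $E_n$-operads, and that every algebra of a contractible pruned $n$-operad in spaces is an algebra of an $E_n$-operad. The same holds for reduced $n$-operads in chain complexes. These are Theorems 8.5--8.7 of \cite{Bat}, and we reprove them as Theorems \ref{En} and \ref{main}.

Two proofs are given in \cite{Bat}. The first constructs the Getzler-Jones $n$-operad inside the Fulton-Macpherson operad and shows that it is contractible and cellular. It then compares this operad with a bar construction in a model category of $n$-operads. The second combines a colimit formula for symmetrisation with a Reedy cofibrancy argument, and reduces the problem to the theorems of \cite{BFSV} on iterated monoidal categories. (The proof in \cite{BFSV} that their operad is an $E_n$-operad was later corrected by Schlichtkrull \cite{Sch}.) Both proofs treat $\rh^n$ first and need a further argument for $\ph^n$. Barwick \cite{Bar} has proved an $\infty$-categorical version using his theory of operator categories.

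Our proof goes as follows. Let $\J(I)$ be the poset of $n$-ordinal structures on a finite set $I$. A tree with leaves $I$ determines a labelled complete graph on $I$, and so does a configuration of little cubes. For every such graph, the $n$-ordinals which dominate it form a contractible poset. Applied to trees, this shows that the operad $P(A)$ of trees labelled by an $n$-operad $A$ satisfies
$$P(A)(I)\ \simeq\ \hocolim_{T\in\J(I)}A_T .$$
Applied to cubes, it shows that the little cubes operad satisfies the same formula for one particular contractible $n$-operad $B$. So for contractible $A$ we have weak equivalences
$$P(A)\longrightarrow P(\ast)\longleftarrow P(B)\longrightarrow \mbox{little $n$-cubes},$$
and $P(A)$ acts on every $A$-algebra. The whole argument is in Sections \ref{orders}, \ref{pruned} and \ref{Ensec}. Section \ref{reduced} only serves to make the resulting operad reduced when $A$ is.

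Most of the ingredients have a history. The operad $P(A)$ is the one used in \cite{Bat}. The description of $n$-operads by trees, and of derived symmetrisation by such homotopy colimits, is developed in \cite{BB}; see also \cite{BW}. Lemma 4.3 of \cite{Bat} shows that the posets just mentioned are connected in the case of reduced trees. Their contractibility (Proposition \ref{final}) is the main theorem of \cite{Sch}. It is proved there by induction on $n$ and a collapsing algorithm for a simplicial complex. We prove it in a few lines by covering an open set of configurations, in the spirit of \cite{AH,BM}. The complete graph operad, the corresponding subspaces of little cubes, and their contraction one coordinate at a time come from Berger \cite{Berger} and Brun, Fiedorowicz and Vogt \cite{BFV}. Lemma \ref{cover} is a finite case of \cite[Section 3]{BM}.

Our contribution is to notice that Berger's contraction also proves Proposition \ref{final}, and that this proposition, used once for trees and once for cubes, replaces the rest of the machinery. As a by-product we need no cofibrancy or projectivity assumptions, and chain $n$-operads need not be reduced.

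The theorems of \cite{Bat} on the Getzler-Jones operad are no longer needed for the main result. They are of interest in themselves, so we reprove them in Section \ref{GJsec}. We do not consider the Swiss Cheese variant.

\Remark Fix $n\ge 1$. The category $V$, with tensor unit $\one$, is either the category $Top$ of compactly generated weak Hausdorff spaces or the category $Ch(R)$ of chain complexes over a commutative ring $R$. Symmetric operads are indexed by finite sets, including the empty set. We write formulas in $V$ with elements, leaving the symmetries of the tensor product understood.

The homotopy colimit of $F:{\cal C}\to V$ is the realisation of the simplicial object
\begin{equation}\label{srep}
[m]\ \longmapsto \coprod_{c_0\to\cdots\to c_m}F(c_0).
\end{equation}
In $Ch(R)$, realisation means the normalised total complex formed with direct sums. We use three standard facts.
\begin{itemize}
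\item[(H1)] A termwise weak equivalence of diagrams induces a weak equivalence of homotopy colimits. No cofibrancy is needed: for spaces see \cite[Appendix A]{DI}, and for complexes filter by simplicial degree.
\item[(H2)] Call $u:{\cal D}\to{\cal C}$ \emph{homotopy final} if every comma category $c/u$ has contractible nerve. In this case $\hocolim_{\cal D}Fu\to\hocolim_{\cal C}F$ is a weak equivalence \cite[Theorem 19.6.7]{H}. By (H1) the values of $F$ need not be cofibrant.
\item[(H3)] The union of two open sets, or of two subcomplexes, is weakly equivalent to their homotopy pushout over their intersection.
\end{itemize}

\section{Complementary orders and the Milgram poset}\label{orders}

\begin{defin}
A graph on a finite set $I$ assigns to each pair of distinct elements an orientation and a level $p\in\{0,\dots,n-1\}$. We write $i<_pj$ for an edge of level $p$ from $i$ to $j$. We require that none of the relations $<_p$ has a directed cycle. We put $\lambda\le\lambda'$, and say that $\lambda'$ dominates $\lambda$, if on each pair either the two graphs agree or the level in $\lambda$ is strictly greater than the level in $\lambda'$. The poset of graphs on $I$ is denoted $\K(I)$.
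\end{defin}

Given a map $\sigma:I\to S$ and graphs $\lambda\in\K(S)$, $\lambda_s\in\K(\sigma^{-1}s)$, define $\lambda(\lambda_s)\in\K(I)$ as follows. On a pair inside a fiber use $\lambda_s$. On any other pair use the edge of $\lambda$ between the images. A cycle of constant level would either lie in one fiber or produce such a cycle in $\lambda$, so the result is a graph. The composition is monotone, and $\K$ is a symmetric operad in posets.

\begin{defin}
An $n$-ordinal is a graph in which $i<_pj$ and $j<_ql$ imply $i<_{\min(p,q)}l$. The $n$-ordinals on $I$ form the Milgram poset $\J(I)\subset\K(I)$. A map $\sigma:T\to S$ of $n$-ordinals is order preserving if $i<_pj$ implies that $\sigma i=\sigma j$, or $\sigma i<_p\sigma j$, or the pair $\{\sigma i,\sigma j\}$ has level greater than $p$. Its fibers $T_s=\sigma^{-1}s$ are $n$-ordinals.
\end{defin}

An $n$-ordinal is linearly ordered, so it has no nontrivial automorphisms, and we identify isomorphic ones. The one-element $n$-ordinal is $U_n$. Let $\sigma$ be any map between the underlying sets of $T$ and $S$. Looking at each pair separately, we see that
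\begin{equation}\label{dom}
S(\lambda_s)\le T\iff \sigma \mbox{ is order preserving and }\lambda_s\le T_s\mbox{ for all }s .
\end{equation}

A configuration $x=(x_i)_{i\in I}$ of distinct points of $\R^n$, with coordinates $x_i^0,\dots,x_i^{n-1}$, determines an $n$-ordinal $t(x)$. Here $i<_pj$ if $p$ is the first coordinate in which $x_i$ and $x_j$ differ and $x_i^p<x_j^p$.

\begin{lemma}\label{convex}
Let $Z$ be a convex subset of a Euclidean space. Let $Y\subset Z^n$ be defined by a family of conditions on $(z^0,\dots,z^{n-1})$, each of the form
$$z^p\in C\qquad\mbox{or}\qquad (z^0,\dots,z^{p-1})\in D,$$
where $C\subset Z$ is convex and $D\subset Z^p$ is arbitrary. If some $y\in Z^n$ satisfies the first alternative of every condition, then $Y$ is contractible.
\end{lemma}

\Proof Move $z^{n-1}$ linearly to $y^{n-1}$, then $z^{n-2}$ to $y^{n-2}$, and so on. Consider the stage at which $z^q$ moves. A condition with $p<q$ does not involve $z^q$. A condition with $p>q$ holds because $z^p=y^p$. If $p=q$, the second alternative does not involve $z^q$ and the first is preserved by convexity. So the homotopy stays in $Y$.\Q

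\begin{lemma}\label{cover}
Let $g$ be a function from a space $Z$ to a finite poset $L$. Suppose that the sets $Z_l=\{z\mid g(z)\le l\}$ are all open, or are all subcomplexes of a triangulation of $Z$. Then $\hocolim_{L}Z_l\to Z$ is a weak equivalence.
\end{lemma}

\Proof We use induction on the size of $L$, the empty case being trivial. Let $l$ be maximal. Every chain lies in $L_{\le l}$ or in $L\setminus\{l\}$. So the homotopy colimit over $L$ is the homotopy pushout of those over
$$L_{\le l}\ \supset\ L_{<l}\ \subset\ L\setminus\{l\}.$$
Put $Z'=\bigcup_{l'\ne l}Z_{l'}=g^{-1}(L\setminus\{l\})$, so that $g^{-1}(L_{<l})=Z_l\cap Z'$. The three homotopy colimits map by weak equivalences to $Z_l$, $Z_l\cap Z'$ and $Z'$. For the first this is because $l$ is terminal in $L_{\le l}$, and for the others it is the induction hypothesis. Now apply (H3) to $Z=Z_l\cup Z'$.\Q

\begin{pro}\label{final}
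For every $\lambda\in\K(I)$ the poset $\J_\lambda=\{T\in\J(I)\mid\lambda\le T\}$ is contractible. In other words, $\J(I)\subset\K(I)$ is homotopy final.
\end{pro}

\Proof Let $O_\lambda$ be the set of configurations $x$ with $\lambda\le t(x)$. It is the subset of $(\R^I)^n$ defined by the following conditions, one for each edge $i<_pj$ of $\lambda$:
$$x_i^p<x_j^p\qquad\mbox{or}\qquad x_i^q\ne x_j^q\ \mbox{ for some }q<p .$$
So $O_\lambda$ is open. Each relation $<_p$ extends to a linear order, so some point satisfies all the first alternatives. By Lemma \ref{convex}, $O_\lambda$ is contractible.

Apply Lemma \ref{cover} to $t:O_\lambda\to\J_\lambda^{op}$. The open sets in that lemma are the $O_T$ with $T\in\J_\lambda$, and we have just seen that they are contractible. Hence
$$|\J_\lambda^{op}|\ \simeq\ \hocolim_{T\in\J_\lambda^{op}}O_T\ \simeq\ O_\lambda\ \simeq\ \ast .$$
\Q

\section{Pruned $n$-operads}\label{pruned}

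We recall the definition of a pruned $(n-1)$-terminal $n$-operad from \cite{Bat}, and call it simply a pruned $n$-operad.

\begin{defin}
A pruned $n$-operad $A$ in $V$ consists of an object $A_T$ for each $n$-ordinal $T$, a unit $e:\one\to A_{U_n}$, and a multiplication
$$\mu_\sigma:A_S\otimes\bigotimes_{s\in S}A_{T_s}\longrightarrow A_T$$
for each order preserving $\sigma:T\to S$. We require $\mu_{id}(a;e,\dots,e)=a$ and $\mu_{T\to U_n}(e;a)=a$. For $T\stackrel{\sigma}{\to}S\stackrel{\omega}{\to}W$, with induced maps of fibers $\sigma_w:T_w\to S_w$, we require
$$\mu_{\omega\sigma}\big(a;\mu_{\sigma_w}(b_w;c_s)\big)=\mu_\sigma\big(\mu_\omega(a;b_w);c_s\big).$$
\end{defin}

A symmetric operad $Q$ gives a pruned $n$-operad $Des_n(Q)$, whose value on $T\in\J(I)$ is $Q(I)$. The left adjoint of $Des_n$ is the symmetrisation functor $Sym_n$. An $A$-algebra structure on $X$ is a morphism $A\to Des_n(End(X))$.

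By a \emph{tree} on $I$ we mean an isomorphism class of finite rooted trees with leaves labelled bijectively by $I$, and with an $n$-ordinal structure $T_v$ on the incoming edges of each vertex $v$. Vertices may have any number of incoming edges, including $0$ and $1$. We allow the trivial tree, which has one leaf and no vertices. A tree with one vertex is a \emph{corolla} and is denoted by its $n$-ordinal.

Trees form a symmetric operad under grafting, written $\rho(\tau_s)$. Every nontrivial tree is uniquely of the form $S(\tau_s)$, where $S$ is its root corolla. Composing the $T_v$ in $\K$ along a tree $\tau$ gives a graph $\kappa(\tau)\in\K(I)$, and $\kappa$ is a map of operads.

\begin{defin}
The objects of the category $\ph^n(I)$ are the trees on $I$. A morphism $\tau'\to\tau$ is a family of trees $\rho_v$, one for each vertex $v$ of $\tau$, with the following properties. The leaves of $\rho_v$ are the incoming edges of $v$, we have $\kappa(\rho_v)\le T_v$, and $\tau'$ is the tree $\tau[\rho_v]$ obtained by replacing each $v$ by $\rho_v$.
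\end{defin}

Composition in $\K$ is monotone, so $\kappa(\tau')\le\kappa(\tau)$ for such a morphism. Morphisms can therefore be composed by iterated substitution. Grafting makes $\ph^n$ a symmetric operad in categories. Directly from the definition:
\begin{equation}\label{corolla}
\begin{array}{c}
\mbox{there is exactly one morphism from $\tau$ to a corolla $T$ if $\kappa(\tau)\le T$,}\\
\mbox{and there is none otherwise.}
\end{array}
\end{equation}
In particular the corollas form a full subcategory $\J(I)\subset\ph^n(I)$.

Let $A$ be a pruned $n$-operad and put $\tilde A(\tau)=\bigotimes_vA_{T_v}$. When $\kappa(\tau)\le T$ we define $m_{\tau,T}:\tilde A(\tau)\to A_T$ recursively. For the trivial tree it is $e$. If $\tau=S(\tau_s)$, let $\sigma:T\to S$ send each leaf to the edge of the root below it. By (\ref{dom}), $\sigma$ is order preserving and $\kappa(\tau_s)\le T_s$, so we can put
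$$m_{\tau,T}=\mu_\sigma(1;m_{\tau_s,T_s}).$$
By the unit axiom $m_{T,T}$ is the identity.

\begin{lemma}\label{eval}
\begin{itemize}
\item[(a)] If $\sigma:T\to S$ is order preserving, $\kappa(\rho)\le S$ and $\kappa(\tau_s)\le T_s$, then $m_{\rho(\tau_s),T}=\mu_\sigma(m_{\rho,S};m_{\tau_s,T_s})$.
\item[(b)] If $(\rho_v):\tau'\to\tau$ is a morphism and $\kappa(\tau)\le T$, then $m_{\tau',T}=m_{\tau,T}\circ\bigotimes_vm_{\rho_v,T_v}$.
\end{itemize}
\end{lemma}

\Proof (a) We use induction on $\rho$. For the trivial tree this is a unit axiom. If $\rho=W(\rho_w)$, with associated map $\omega:S\to W$, the induction hypothesis and associativity give
\begin{align*}
m_{\rho(\tau_s),T}&=\mu_{\omega\sigma}\big(1;\mu_{\sigma_w}(m_{\rho_w,S_w};m_{\tau_s,T_s})\big)\\
&=\mu_\sigma\big(\mu_\omega(1;m_{\rho_w,S_w});m_{\tau_s,T_s}\big)=\mu_\sigma(m_{\rho,S};m_{\tau_s,T_s}).
\end{align*}
(b) We use induction on $\tau$, the trivial tree being clear. If $\tau=S(\tau_s)$, then $\tau'=\rho(\tau'_s)$, where $\rho$ replaces the root and $\tau_s'=\tau_s[\rho_v]$. Apply (a), and then the induction hypothesis to each $\tau'_s\to\tau_s$.\Q

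By (b), sending $(\rho_v)$ to $\bigotimes_vm_{\rho_v,T_v}$ makes $\tilde A$ a functor $\ph^n(I)\to V$. We define
$$P(A)(I)=\hocolim_{\ph^n(I)}\tilde A .$$
The functor $\tilde A$ takes grafting to tensor product, naturally in all the trees. So grafting of chains of morphisms makes the simplicial objects (\ref{srep}) into a simplicial operad in $V$. Realisation preserves products in $Top$, and is lax symmetric monoidal in $Ch(R)$ by the shuffle map. Hence $P(A)$ is a symmetric operad, functorial in $A$. For the terminal topological $n$-operad, $P(\ast)=|\ph^n|$.

\begin{theorem}\label{formula}
Let $A$ be a pruned $n$-operad.
\begin{itemize}
\item[(a)] The inclusion of the corollas induces a weak equivalence
$$\hocolim_{T\in\J(I)}A_T\longrightarrow P(A)(I).$$
In particular $P$ preserves termwise weak equivalences.
\item[(b)] Every morphism $f:A\to Des_n(Q)$ induces a morphism of symmetric operads $\hat f:P(A)\to Q$ which agrees with $f$ on each $A_T$.
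\end{itemize}
\end{theorem}

\Proof (a) By (\ref{corolla}) the comma category $\tau/\J(I)$ is $\J_{\kappa(\tau)}$. It is contractible by Proposition \ref{final}, so (H2) applies. The last statement follows from (H1).

(b) Let $f_\tau:\tilde A(\tau)\to Q(I)$ apply $f$ at each vertex and compose in $Q$ along $\tau$. The recursive definition of $m$ gives
\begin{equation}\label{fm}
f_T\circ m_{\tau,T}=f_\tau .
\end{equation}
Applying this to each $\rho_v$ of a morphism, we see that the $f_\tau$ form a cocone on $\tilde A$. They take grafting to composition in $Q$. So they define a map from our simplicial operad to the constant simplicial operad $Q$, and $\hat f$ is its realisation.\Q

\Remark In \cite{Bat}, $\ph^n$ is defined as the categorical operad freely generated by an internal pruned $n$-operad. Our operad has this universal property, although we do not use it. The corollas form an internal $n$-operad. Given an internal $n$-operad $a$ in any categorical operad, send $\tau$ to the composite of the $a_{T_v}$ along $\tau$. The recursion for $m$ and Lemma \ref{eval} apply word for word and extend this to an operadic functor. The extension is unique, since the recursion expresses every morphism through the structure morphisms of the corollas.

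\section{Reduced $n$-operads}\label{reduced}

\begin{defin}
A pruned $n$-operad is reduced if $A_\emptyset=A_{U_n}=\one$ and $e$ is the identity. A symmetric operad is reduced if it equals $\one$ in arities $0$ and $1$ and its unit is the identity.
\end{defin}

Let $A$ be reduced. The fibers of an inclusion $S'\subset S$ have at most one element, so its multiplication is a map $\res:A_S\to A_{S'}$. Suppose that $\sigma:T\to S$ factors through $\sigma':T\to S'$. Associativity for $T\to S'\subset S$ and the unit axioms give
\begin{equation}\label{res}
\mu_\sigma(a;b_s)=\mu_{\sigma'}(\res\,a;b_s),
\end{equation}
where factors $A_\emptyset=\one$ are omitted. In particular restrictions are transitive.

Call a tree \emph{reduced} if each vertex has at least two incoming edges, or if it is the corolla $\emptyset$. Let $\rh^n(I)\subset\ph^n(I)$ be the full subcategory of reduced trees. It is a single point for $|I|\le1$, and it contains $\J(I)$ for $|I|\ge2$. An edge of a reduced tree is determined by the set of leaves above it. So a morphism of reduced trees is determined by its source and target, and $\rh^n(I)$ is a poset.

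An edge of a tree $\tau$ is \emph{live} if it is a leaf or has a leaf above it. Let $T'_v\subset T_v$ be the set of live incoming edges of $v$. To obtain the reduced tree $r\tau$, delete the other edges with everything above them, and erase the vertices with $|T'_v|=1$. If $I$ is empty, $r\tau$ is the corolla $\emptyset$. We have $\kappa(r\tau)=\kappa(\tau)$. The restrictions $A_{T_v}\to A_{T'_v}$ together give a map
$$\epsilon_\tau:\tilde A(\tau)\to\tilde A(r\tau).$$

\begin{lemma}\label{reduce}
\begin{itemize}
\item[(a)] $m_{r\tau,T}\circ\epsilon_\tau=m_{\tau,T}$ whenever $\kappa(\tau)\le T$.
\item[(b)] $r$ is a functor $\ph^n(I)\to\rh^n(I)$ and $\epsilon$ is a natural transformation. Both are the identity on $\rh^n(I)$.
\end{itemize}
\end{lemma}

\Proof (a) We use induction on $\tau$, the trivial tree being clear. For $\tau=S(\tau_s)$, apply (\ref{res}) with $S'$ the set of live edges of the root, and apply the induction hypothesis to the branches. If $|S'|\ge2$, the result is the recursive formula for $r\tau=S'(r\tau_s)$. If $|S'|\le1$, then $\mu_{\sigma'}$ is the identity by a unit axiom, and the claim follows again.

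(b) Let $(\rho_v):\tau'\to\tau$ be a morphism. Let $\rho_v^+$ be $\rho_v$ with the corolla $\emptyset$ grafted onto each leaf outside $T'_v$. The trees $r\rho_v^+$ with $|T'_v|\ge2$ define a morphism $r\tau'\to r\tau$. Since $\rh^n(I)$ is a poset, $r$ is a functor. By Lemma \ref{eval}(a) for the inclusion $T'_v\subset T_v$, and by part (a),
$$\res\circ m_{\rho_v,T_v}=m_{\rho^+_v,T'_v}=m_{r\rho_v^+,T'_v}\circ\epsilon_{\rho_v^+}.$$
Since $\bigotimes_v\epsilon_{\rho_v^+}=\epsilon_{\tau'}$, the tensor product of these equations is the naturality of $\epsilon$. The last statement is clear.\Q

\begin{theorem}\label{redthm}
Let $A$ be reduced. The objects $\bar P(A)(I)=\hocolim_{\rh^n(I)}\tilde A$ form a reduced symmetric operad, and $(r,\epsilon)$ induces a weak equivalence of operads $\pi:P(A)\to\bar P(A)$. Every morphism $\hat f$ of Theorem \ref{formula} factors through $\pi$.
\end{theorem}

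\Proof Define composition in $\bar P(A)$ by grafting and then applying $(r,\epsilon)$. Reducing the pieces before grafting does not change the final reduced tree. It does not change the final map $\epsilon$ either, because restrictions are transitive. So $\pi$ preserves composition. It is split by the inclusion $\rh^n(I)\subset\ph^n(I)$, so the operad axioms pass from $P(A)$ to $\bar P(A)$. The operad $\bar P(A)$ is reduced because $\rh^n(I)$ is a point for $|I|\le 1$.

Consider the composite
$$\hocolim_{T\in\J(I)}A_T\longrightarrow P(A)(I)\stackrel{\pi}{\longrightarrow}\bar P(A)(I).$$
For $|I|\le1$ it is the identity of $\one$. For $|I|\ge2$ it is induced by $\J(I)\subset\rh^n(I)$, which is homotopy final by (\ref{corolla}) and Proposition \ref{final}. By Theorem \ref{formula}(a), $\pi$ is a weak equivalence.

Finally, given $\tau$, choose $T\ge\kappa(\tau)$. By (\ref{fm}) and Lemma \ref{reduce}(a), both $f_\tau$ and $f_{r\tau}\circ\epsilon_\tau$ equal $f_T\circ m_{\tau,T}$. So $\hat f$ factors through $\pi$. The factor is a map of operads because $\pi$ is split.\Q

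In particular $\rh^n$ is a reduced operad in posets. Its nullary operation acts by deleting leaves, and its other structure is inherited from $\ph^n$. This is the operad $\rh^n$ described in \cite[Section 4]{Bat}.

\section{$n$-operads and $E_n$-operads}\label{Ensec}

Let $C$ be the suboperad of the little $n$-cubes operad in which the closed cubes are pairwise disjoint. Shrinking cubes about their centres shows that its inclusion is a weak equivalence. So $C$ is also weakly equivalent to the little $n$-disks operad. A point $c\in C(I)$ is a family of cubes $c_i=c_i^0\times\dots\times c_i^{n-1}$. We write $c_i^p<c_j^p$ if the first interval lies strictly to the left of the second.

Define $\kappa(c)\in\K(I)$ by putting $i<_pj$ if $p$ is the \emph{last} direction in which the intervals of $c_i$ and $c_j$ are disjoint and $c_i^p<c_j^p$. Clearly no relation $<_p$ has a cycle. If two cubes are separated in some direction, so are any cubes inserted into them. Therefore
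\begin{equation}\label{lax}
\kappa(c(d_s))\le\kappa(c)\big(\kappa(d_s)\big).
\end{equation}
For $\lambda\in\K(I)$ put $B_\lambda=\{c\in C(I)\mid\kappa(c)\le\lambda\}$.

\begin{lemma}\label{cubes}
Each $B_\lambda$ is open in $C(I)$ and contractible. The spaces $B_T$, for $n$-ordinals $T$, form a pruned $n$-suboperad $B\subset Des_n(C)$.
\end{lemma}

\Proof Let $Z$ be the convex set of $I$-indexed families of nondegenerate closed subintervals of $[0,1]$. Then $B_\lambda\subset Z^n$ is defined by the following open conditions, one for each edge $i<_pj$ of $\lambda$:
$$c_i^p<c_j^p\qquad\mbox{or}\qquad c_i^q\cap c_j^q=\emptyset\ \mbox{ for some }q>p .$$
We can satisfy all the first alternatives by extending each $<_p$ to a linear order. So Lemma \ref{convex} applies, with the $n$ factors taken in reverse order. If $\sigma:T\to S$ is order preserving, $c\in B_S$ and $d_s\in B_{T_s}$, then $\kappa(c(d_s))\le S(T_s)\le T$ by (\ref{lax}) and (\ref{dom}). Also $B_{U_n}$ contains the unit.\Q

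\begin{theorem}\label{En}
There are weak equivalences of topological operads
$$|\rh^n|\longleftarrow|\ph^n|\longleftarrow P(B)\longrightarrow C .$$
So $|\ph^n|$ and $|\rh^n|$ are $E_n$-operads.
\end{theorem}

\Proof The first map is given by Theorem \ref{redthm} for $A=\ast$. The second is induced by $B\to\ast$ and is a weak equivalence by Lemma \ref{cubes} and Theorem \ref{formula}(a). The third comes from $B\subset Des_n(C)$ by Theorem \ref{formula}(b). It fits into the commutative square
$$\begin{array}{ccc}
\displaystyle\hocolim_{T\in\J(I)}B_T&\longrightarrow&\displaystyle\hocolim_{\lambda\in\K(I)}B_\lambda\\[3mm]
\big\downarrow&&\big\downarrow\\[2mm]
P(B)(I)&\longrightarrow&C(I).
\end{array}$$
The left map is a weak equivalence by Theorem \ref{formula}(a). The top map is one by Proposition \ref{final}, and the right map is one by Lemma \ref{cover} for $\kappa:C(I)\to\K(I)$. Hence so is the bottom map.\Q

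A pruned $n$-operad $A$ in $Top$ is \emph{contractible} if $A\to\ast$ is a termwise weak equivalence. In $Ch(R)$ we ask for a morphism to the constant $n$-operad $\underline R$ which is a termwise quasi-isomorphism.

\begin{theorem}\label{main}
Let $A$ be a contractible pruned $n$-operad in $Top$ or in $Ch(R)$. Then $P(A)$ is weakly equivalent to the little $n$-disks operad, respectively to its operad of singular $R$-chains. There is a morphism $P(A)\to Sym_n(A)$, and the action of $A$ on any $A$-algebra extends to an action of $P(A)$. If $A$ is reduced, the same holds for the reduced symmetric operad $\bar P(A)$.
\end{theorem}

\Proof The morphism and the action come from Theorem \ref{formula}(b) with $Q=Sym_n(A)$ and $Q=End(X)$. In $Top$, the map $P(A)\to P(\ast)=|\ph^n|$ is a weak equivalence by Theorem \ref{formula}(a), and we apply Theorem \ref{En}.

In $Ch(R)$, the map $P(A)\to P(\underline R)$ is a weak equivalence for the same reason. Now $P(\underline R)$ is the operad of normalised chains of the nerve of $\ph^n$. It maps by a quasi-isomorphism of operads to the normalised singular chains of $|\ph^n|$, and we apply singular chains to Theorem \ref{En}.

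The reduced case follows from Theorem \ref{redthm}.\Q

\Remark Let $M\subset\K$ be a full suboperad containing all $n$-ordinals, such as the iterated monoidal category operad of \cite{BFSV}. Then $\kappa$ maps $\ph^n$ to $M$, and $\J(I)$ is homotopy final in both. So $|\ph^n|\to|M|$ is a weak equivalence. This gives the remaining assertion of \cite[Theorem 8.5]{Bat}.

\section{Getzler-Jones operad}\label{GJsec}

Nothing above depends on this section. For $|I|\ge2$ let $\Mod(I)$ be the space of configurations in $\R^n$ modulo translations and positive dilations. We use the following properties of the reduced Fulton-Macpherson operad $\fm^n$ \cite{GJ,Sinha}, \cite[Chapter 5]{LV}.
\begin{itemize}
\item[(F1)] For $|I|\ge 2$, $\fm^n(I)$ is a compact semialgebraic manifold with boundary, with interior $\Mod(I)$. The compositions are semialgebraic. The restriction $u_{ij}:\fm^n(I)\to\fm^n(\{i,j\})=S^{n-1}$ extends $x\mapsto(x_j-x_i)/\|x_j-x_i\|$.
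\item[(F2)] In positive arities and as an operad of sets, $\fm^n$ is freely generated by the $\Mod(I)$.
\end{itemize}
We also use that a compact semialgebraic set has a triangulation in which finitely many given closed semialgebraic subsets are subcomplexes \cite[Theorem 9.2.1]{BCR}.

Let $\Mod_T\subset\Mod(I)$ be the set where $t(x)=T$. By (F2), for nonempty $I$ each $x\in\fm^n(I)$ is uniquely a composite of points $x_v\in\Mod_{T_v}$ along a reduced tree $\tau$. Put $\kappa(x)=\kappa(\tau)$. By (F1), $i<_pj$ in $\kappa(x)$ exactly when the first nonzero coordinate of $u_{ij}(x)$ is the $p$-th and is positive. It follows that $\kappa:\fm^n\to\K$ is a map of operads of sets.

\begin{defin}
For $\lambda\in\K(I)$ put $\GJ^n_\lambda=\{x\in\fm^n(I)\mid\kappa(x)\le\lambda\}$. The Getzler-Jones operad $\GJ^n\subset Des_n(\fm^n)$ is the reduced $n$-operad formed by the $\GJ^n_T$. Its unbased version $\GJ^n_\circ$ retains only the nonempty $n$-ordinals and the surjections between them.
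\end{defin}

These spaces form an $n$-operad by (\ref{dom}). For nonempty $T$, the points of $\GJ^n_T$ are the composites $m_{\tau,T}(x_v)$. So $\GJ^n$ is generated by the cells $\Mod_T$, as in the definition in \cite{Bat}. The space $\GJ^n_\lambda$ is closed and semialgebraic, since it is defined by the conditions
$$u_{ij}(x)\in H_p=\{u\in S^{n-1}\mid u^0=\dots=u^{p-1}=0,\ u^p\ge0\}\quad\mbox{for }i<_pj\mbox{ in }\lambda .$$
For $n=2$, spaces of this form were introduced in \cite{KS}.

\begin{theorem}\label{GJcon}
The operad $\GJ^n$ is contractible.
\end{theorem}

\Proof Let $T\in\J(I)$ with $|I|\ge2$. Being a subcomplex, $\GJ^n_T$ is a retract of a neighbourhood $N$ in $\fm^n(I)$. So it is enough to contract it inside $N$.

Choose a configuration $y$ with $t(y)=T$. For instance, whenever $i<_pj$ are consecutive in $T$, let $y_j-y_i$ be the $p$-th basis vector. For any $i<_pj$, the vector $w_{ij}=u_{ij}(y)$ lies in $H_p$ and $-w_{ij}$ does not. The shortest arc from a point of $H_p$ to $w_{ij}$ lies in $H_p$. By compactness we can choose $\delta\ge\varepsilon>0$ such that:
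\begin{itemize}
\item $x\in N$ whenever $u_{ij}(x)$ is within $\delta$ of $H_p$ for all $i<_pj$ in $T$;
\item if $i<_pj$ and $u$ is within $\varepsilon$ of $H_p$, then $u\ne-w_{ij}$ and the shortest arc from $u$ to $w_{ij}$ stays within $\delta$ of $H_p$.
\end{itemize}
Use a collar of the boundary to push $\GJ^n_T$ into $\Mod(I)$, moving each $u_{ij}$ by less than $\varepsilon$. Represent each resulting point by the configuration $x$ with centre of mass $0$ and norm $1$, and follow the segment $(1-s)x+sy$. Along it the points stay distinct, and $u_{ij}$ runs through the shortest arc to $w_{ij}$. Both homotopies stay in $N$, and the second ends at the class of $y$.\Q

\begin{theorem}\label{GJcof}
The operad $\GJ^n_\circ$ is cellular, and hence cofibrant, among unbased reduced $n$-operads.
\end{theorem}

\Proof List the $n$-ordinals with at least two elements by increasing size and, for a fixed size, by decreasing sum of the levels of all pairs. Call a surjection $\sigma:T\to S$ \emph{proper} if $|S|\ge2$ and $\sigma$ is not an isomorphism. In this case $S$ precedes $T$, and so does every fiber with at least two elements. Let $D_T\subset\GJ^n_T$ be the union of the images of the finitely many $\mu_\sigma$ with $\sigma$ proper. It is compact and semialgebraic, so $(\GJ^n_T,D_T)$ is a CW-pair.

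Let $E$ be an unbased reduced $n$-operad. Suppose that continuous maps $g:\GJ^n_S\to E_S$, compatible with multiplication, are given for all $S$ preceding $T$. Compatibility in arity $T$ means exactly that
$$g(\mu_\sigma(x;y_s))=\mu_\sigma(gx;gy_s)\quad\mbox{for all proper }\sigma .$$
This formula defines a function on $D_T$. Indeed, write $z=\mu_\sigma(x;y_s)$ as the unique composite of points $z_v$ along a reduced tree $\tau$. By Lemma \ref{eval}(a), the right hand side is $m_{\tau,T}(gz_v)$, which depends only on $z$. The function is continuous, because $D_T$ is a quotient of the compact disjoint union of the domains of the $\mu_\sigma$.

Thus a morphism $\GJ^n_\circ\to E$ is the same as a sequence of extensions from $D_T$ to $\GJ^n_T$, one for each $T$ in turn. This is the universal property of the operad obtained from the initial one by freely attaching the CW-pairs $(\GJ^n_T,D_T)$ in turn.\Q

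\begin{theorem}\label{SymGJ}
The canonical map $Sym_n(\GJ^n)\to\fm^n$ is an isomorphism, and likewise in the unbased case.
\end{theorem}

\Proof We check the universal property. Let $f:\GJ^n\to Des_n(Q)$ be a morphism. If $T\le T'$, then $f_{T'}$ restricts to $f_T$ on $\GJ^n_T$. The poset $\J_{\kappa(x)}$ is nonempty and connected by Proposition \ref{final}. So the $\GJ^n_T$ form a finite closed cover of $\fm^n(I)$, and the $f_T$ agree on overlaps. They glue to unique continuous equivariant maps $\bar f:\fm^n(I)\to Q(I)$.

Given a composite $x(y_s)$, choose $n$-ordinals $S\ge\kappa(x)$ and $T\ge S(\kappa(y_s))$. By (\ref{dom}) this composite is a multiplication $\mu_\sigma(x;y_s)$ in $\GJ^n$. So $\bar f$ preserves it, and $\bar f$ is a morphism of operads. The same argument applies in the unbased case.\Q

\begin{cor}
The operad $\fm^n_\circ$ is cellular, and there are weak equivalences of reduced operads $|\rh^n|\leftarrow\bar P(\GJ^n)\rightarrow\fm^n$.
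\end{cor}

\Proof The left adjoint $Sym_n$ preserves free attachments of cells, which gives the first statement. By Theorems \ref{GJcon}, \ref{formula} and \ref{redthm}, the left arrow is a weak equivalence. For the right arrow, use Theorem \ref{redthm} and the square in the proof of Theorem \ref{En}, with $\GJ^n_\lambda$ in place of $B_\lambda$. Lemma \ref{cover} applies because these spaces are subcomplexes.\Q

\end{document}
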